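\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\he}{\widehat\eta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\sv}{\mathsf{v}}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rk}{rank}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
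\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\begin{document}
\title{Fission beyond Levi subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This article determines the reductive subgroups $H$ to which the structure group $G$ of a local system can be broken along a circle on a surface, in such a way that the moduli spaces remain algebraic and symplectic.

The question comes from work of Boalch \cite{fission}, who reduced it to finding a suitable quasi-Hamiltonian $G\times H$-space, in the sense of Alekseev--Malkin--Meinrenken \cite{AMM}, attached to an annulus around the circle (the ``halo''). For $H$ the stabiliser of a semisimple element of $\g$, that is, for a Levi subgroup, he proved that
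\[ {}_G\cA_H=G\times U_-\times U_+\times H \]
is such a space. Here $U_\pm$ are the unipotent radicals of opposite parabolics.

There have been several extensions since. The higher fission spaces of \cite{gbs} have more unipotent factors, and those of Boalch--Yamakawa \cite{BY} are twisted by automorphisms. In both cases $H$ is still the centraliser of a torus. Li-Bland--\v Severa \cite{LS} work with arbitrary quadratic Lie algebras and label the arcs of the halo by coisotropic subalgebras. These methods do not reach a pair such as $\SL_3\subset G_2$, where $H$ normalises no nontrivial unipotent subgroup and the diagonal $\h$ lies in no proper coisotropic subalgebra of $\g\oplus\bar\h$. For such a pair one can take a cross-section or exponentiate $T^*G$, as in \cite{AMM}. However the first excludes the trivial local system, and the second is transcendental and excludes resonant monodromies.

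We will show that unipotent subgroups are not needed, and that the only obstruction to fission is a parity condition. An algebraic fission space allowing every monodromy in $H$ exists if and only if
\begin{quote}
\emph{each weight of $\g/\h$ which is Weyl conjugate to its negative either has even multiplicity or is divisible by two.}
\end{quote}
This is Theorem \ref{thm: main}. When $H$ has maximal rank the condition says that $Z(H)/Z(G)$ has an \emph{odd} number of components, the Levi subgroups being those with one component. In that case we give a formula for the two-form which extends that of \cite{fission} (Theorem \ref{thm: max}). Thus $G_2$ can be broken to $\SL_3$ and $E_8$ to its subgroup of type $A_4+A_4$, whereas $\Sp_4$ cannot be broken to $\SL_2\times\SL_2$.

\begin{rmk}
In the language of \cite{Cal,Saf} the map of adjoint quotient stacks $H/H\to G/G\times\bar{H/H}$ is isotropic, and we decide when it factors through the Lagrangian defined by a smooth quasi-Hamiltonian variety. That language will not be needed.
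\end{rmk}

\section{Strategy}

Varieties, maps and differential forms are algebraic over $\IC$, and representations are finite dimensional. Let $G$ be a connected reductive group with a nondegenerate invariant symmetric form $(\ ,\ )$ on $\g$. Let $H\subset G$ be a closed connected reductive subgroup such that the form is nondegenerate on $\h$, and put $\m=\h^\perp$.

We use the signs of \cite{fission,gbs}. The Maurer--Cartan forms are $\theta=g^{-1}dg$ and $\bar\theta=(dg)g^{-1}$, and $\eta=\frac1{12}(\theta,[\theta,\theta])$. The vector field $v_X$ is minus the generator of the action of $e^{tX}$. A quasi-Hamiltonian $K$-space is a smooth $K$-variety $M$ with an invariant two-form $\omega$ and an equivariant map $\mu:M\to K$ satisfying
\begin{itemize}
\item[(QH1)] $d\omega=\mu^*\eta$,
\item[(QH2)] $\omega(v_X,\cdot)=\frac12\mu^*(\theta+\bar\theta,X)$ for all $X\in\mathfrak k$,
\item[(QH3)] $\ker\omega\cap\ker d\mu=0$ at each point.
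\end{itemize}

\begin{defn}\label{def: fission}
A fission space for $(G,H)$ is a quasi-Hamiltonian $G\times H$-space $G\times Y$, where $Y$ is a smooth affine $H$-variety, with action and moment map of the form
\[ (g,k)\cdot(C,y)=(kCg^{-1},ky),\qquad \mu(C,y)=\bigl(C^{-1}p(y)C,\ h(y)^{-1}\bigr), \]
such that there is an equivariant map $\si:H\to Y$ with $p(\si(x))=h(\si(x))=x$ for all $x\in H$.
\end{defn}

The map $\si$ expresses the requirement that any $H$-local system on the annulus, with nothing happening at the halo, should give a point of the space. For ${}_G\cA_H$ and the higher fission spaces it is obtained by setting the Stokes multipliers equal to $1$. Without such a requirement the two sides of the halo need not be related at all.

The first two axioms say that an equivariant three-form is exact. Let $N$ be a smooth $H$-variety, and let $H\to K$ be a homomorphism to a group whose Lie algebra has an invariant symmetric form. For an equivariant map $u:N\to K$ and an invariant two-form $\varpi$ on $N$, put
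\[ \he(u)=\bigl(u^*\eta,\ \tfrac12u^*(\theta+\bar\theta,X)\bigr),\qquad D\varpi=\bigl(d\varpi,\ \varpi(v_X,\cdot)\bigr), \]
the second entries being viewed as linear functions of $X\in\h$. The identity underlying the fusion product of \cite{AMM} reads
\begin{equation}\label{eq: fusion}
\he(u_1u_2)=\he(u_1)+\he(u_2)-\tfrac12D(u_1^*\theta,u_2^*\bar\theta),
\end{equation}
and also $\he(u^{-1})=-\he(u)$.

The third axiom leads to linear algebra. Given a vector space $E$ with a nondegenerate symmetric form, a linear map $a:V\to E$ and a skew form $b$ on $V$, consider the equations
\begin{equation}\label{eq: lin}
X_1-X_0=av,\qquad (X_0+X_1,av')=b(v,v')\quad\text{for all }v'\in V
\end{equation}
in the unknowns $(X_0,X_1,v)\in E\times E\times V$.

\begin{prop}\label{prop: crit}
Let $Y_0$ be a smooth affine $H$-variety with equivariant maps $p:Y_0\to G$, $h:Y_0\to H$, $\si:H\to Y_0$ such that $p\si=h\si=\mathrm{id}$, and with an invariant two-form $\beta$ such that $D\beta=\he(p)-\he(h)$. For $x\in H$ let $V_x$ be the kernel of $dh$ at $\si(x)$, and let $a_x,b_x$ be the restrictions to $V_x$ of $p^*\theta$ and $2\beta$. Suppose that for all $x\in H$:

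1) $a_x(V_x)\subset\m$, and $V_x$ is $\beta$-orthogonal to the tangent space of $\si(H)$,

2) the system \eqref{eq: lin} for $(a_x,b_x)$ and $E=\m$ has no nonzero solution with $X_1=\Ad_xX_0$.

\noindent Then $\si(H)$ has an invariant affine open neighbourhood $Y\subset Y_0$ such that $G\times Y$ is a fission space, with two-form
\begin{equation}\label{eq: omega}
\omega=\tfrac12(\bar\gamma,\Ad_p\bar\gamma)+\tfrac12(\bar\gamma,\cP+\bar\cP)+\beta,
\end{equation}
where $\bar\gamma=C^*\bar\theta$, $\cP=p^*\theta$ and $\bar\cP=p^*\bar\theta$.
\end{prop}

\begin{eg}\label{eg: pol}
Call an orthogonal $H$-module \emph{split} if it is a direct sum of two isotropic submodules. Looking at the forms on the multiplicity spaces, this holds exactly when each self-dual irreducible occurs an even number of times. If $\m=\m_+\oplus\m_-$ is split, take $V=\m$, $a=1$ and $b(v,v')=(v_+-v_-,v')$. Then \eqref{eq: lin} says that $X_1=v_+$ and $X_0=-v_-$, so condition 2) holds for all $x$.
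\end{eg}

There are therefore two problems. The first is to find linear data $(a_x,b_x)$ satisfying 2) on the whole of $H$, and this is where the parity condition enters. The second is to integrate such data to $(Y_0,p,\beta)$, and this will turn out to be unobstructed.

\section{The fission spaces}

Let $T$ be a maximal torus of $H$, with character lattice $\La$ and Weyl group $W$. Call $\la\in\La$ \emph{symmetric} if $-\la\in W\la$, and let $m_\la$ be the multiplicity of $\la$ in $\m$. The pair $(G,H)$ is \emph{even} if
\[ m_\la\,\la\in2\La\qquad\text{for every symmetric }\la\in\La. \]
The form on $\g$ is \emph{rational} if it takes rational values on the cocharacters of a maximal torus. The trace form of any faithful representation is rational, and is nondegenerate on every $\h$ as above. An overall scalar is immaterial, so for simple $G$ rationality is no restriction.

\begin{thm}\label{thm: main}
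Suppose the form on $\g$ is rational. The following are equivalent.

1) The pair $(G,H)$ is even.

2) There is a fission space for $(G,H)$.

3) There is a quasi-Hamiltonian $G\times H$-space $M$ and a map $\si:H\to M$, equivariant for the diagonal $H\subset G\times H$, such that $\mu(\si(x))=(x,x^{-1})$.

\noindent In 2) one may take $Y$ to be \'etale over $H\times V$ for an $H$-module $V$, with $\si$ lying over the zero section. If $\m$ is split one may take $V=\m$. The fission space then has dimension $2\dim G$, which is the least possible.
\end{thm}

Note that 3) imposes nothing on the shape or the dimension of $M$, so the obstruction is not an artefact of Definition \ref{def: fission}. In maximal rank the construction is more explicit, and the form on $\g$ may be arbitrary.

\begin{thm}\label{thm: max}
Suppose $H$ contains a maximal torus of $G$. Then $(G,H)$ has a fission space if and only if $\pi_0(Z(H)/Z(G))$ has odd order.

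In that case $\m=\m_+\oplus\m_-$ is split, and there are smooth affine $H$-varieties $U_\pm$ with fixed base points, equivariant maps $u_\pm:U_\pm\to G$ and invariant two-forms $\varpi_\pm$ with the following properties. The map $u_\pm$ sends the base point to $1$ and identifies the tangent space there with $\m_\pm$. An affine open subset of
\[ G\times U_-\times U_+\times H \]
containing $G\times H$ is a fission space, with $p=u_-^{-1}hu_+$ and with $\omega$ given by \eqref{eq: omega} for
\begin{equation}\label{eq: beta}
\beta=\tfrac12(\bar\cU_-,\Ad_h\bar\cU_+)+\tfrac12(\bar\cU_-,h^*\bar\theta)-\tfrac12(h^*\theta,\bar\cU_+)+\varpi_+-\varpi_-,
\end{equation}
where $\bar\cU_\pm=u_\pm^*\bar\theta$.
\end{thm}

The proofs are in the appendices. The varieties $U_\pm$ are built from subvarieties of the $G$-conjugacy classes of central elements of $H$.

\begin{eg}
If $H$ is a Levi subgroup one may take $U_\pm$ to be the unipotent radicals and $\varpi_\pm=0$. Only the first term of \eqref{eq: beta} survives, and \eqref{eq: omega} is the two-form of \cite[Theorem 3.1]{fission}. By that theorem the open subset is the whole product.
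\end{eg}

\begin{eg}\label{eg: g2}
Let $G=G_2$ and $H=\SL_3$. The conjugacy class of a generator of $Z(H)$ is $G/H$, which is the quadric $z^2+\phi(v)=1$ in $\IC^3\oplus(\IC^3)^*\oplus\IC$. One may take $U_+=\{(v,0,1)\}$ and $U_-=\{(0,\phi,1)\}$, and this gives a fission space of dimension $28$.

Theorem \ref{thm: max} applies equally to the subgroups of types
\[ 2A_2\subset F_4,\quad 3A_2\subset E_6,\quad A_5+A_2\subset E_7,\quad A_8,\ E_6+A_2,\ 2A_4,\ 4A_2\subset E_8. \]
Such pairs are familiar from the study of invariant almost complex structures on compact homogeneous spaces, going back to Hermann \cite{Her}.
\end{eg}

\begin{rmk}
Outside the Levi case our variety $Y$ is a Zariski or \'etale neighbourhood of $H$ in a product. We do not know whether it can be taken to be the whole of $H\times V$, and we make no claim of uniqueness.
\end{rmk}

\section{Gluing and examples}

Since $G$ acts freely on a fission space, with slice $C=1$, it can be glued to any quasi-Hamiltonian $G$-space $(M,\mu)$. The result is the quasi-Hamiltonian $H$-space
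\[ \{(m,y)\in M\times Y\mid\mu(m)p(y)=1\}. \]
It contains all of $\mu^{-1}(H)$, via $m\mapsto(m,\si(\mu(m)^{-1}))$, and its moment map restricts to $\mu$ there. For the spaces with $V=\m$ it has the same dimension as $M$. This is a substitute for the restriction of a Hamiltonian action to a subgroup. More generally the new spaces may be used in place of ${}_G\cA_H$ in the gluing procedure of \cite[\S5]{fission}.

\begin{eg}
Join a surface of genus $g_1$ with group $G_2$ to a surface of genus $g_2$ with group $\SL_3$, using Example \ref{eg: g2}. The equations are
\[ [\alpha_1,\beta_1]\cdots[\alpha_{g_1},\beta_{g_1}]\,u_-^{-1}hu_+=1\in G_2,\qquad h=[\gamma_1,\delta_1]\cdots[\gamma_{g_2},\delta_{g_2}]\in\SL_3, \]
with $(u_-,u_+,h)\in Y$. The closed free $\SL_3$-orbits of solutions form a symplectic variety of dimension $28g_1+16g_2-16$. Every $\SL_3$-local system on the closed surface gives a solution, with $u_\pm=1$.
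\end{eg}

\begin{eg}
Every subgroup $H\cong\SL_2$ of any $G$ gives an even pair. Indeed the irreducibles with odd weights are symplectic, so they occur an even number of times in the orthogonal module $\m$.
\end{eg}

\begin{eg}
For $n\ge3$ the pair $(\SO_{n+k},\SO_n)$ is even if and only if $k$ is even. The pair $(\SO_8,G_2)$ is even and $(\SO_7,G_2)$ is not. The pairs $(\SL_n,\SO_n)$ for $n\ge3$ and $(\SL_{2n},\Sp_{2n})$ for $n\ge2$ are not even. For simple $H$, the diagonal in $H^k$ is even if and only if $k$ is odd or $H=\SL_2$.
\end{eg}

\appendix
\section{Nondegeneracy and the obstruction}

It is convenient to replace $\omega$ by a bilinear form which is not skew.

\begin{lem}\label{lem: B}
Suppose $(M,\omega,\mu)$ satisfies (QH2) for a group $K$. At a point $m$ write $\Theta=\mu^*\theta:T_mM\to\mathfrak k$ and $\sv:\mathfrak k\to T_mM$, $X\mapsto v_X$. Set
\[ B(y,z)=\omega(y,z)+\tfrac12(\Theta y,\Theta z). \]
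Then (QH3) holds at $m$ if and only if $B$ is nondegenerate. Moreover
\begin{equation}\label{eq: asym}
\Theta\sv=1-\Ad_{\mu(m)}^{-1},\qquad B(z,y)=-B((1-\sv\Theta)y,z).
\end{equation}
\end{lem}

\begin{proof}
The first identity is the equivariance of $\mu$. Axiom (QH2) says that $\omega(v_X,z)=\frac12(X+\Ad_{\mu(m)}^{-1}X,\Theta z)$, so $B(v_X,z)=(X,\Theta z)$. Hence
\[ B(y,z)+B(z,y)=(\Theta y,\Theta z)=B(\sv\Theta y,z), \]
which is the second identity. If $B(\cdot,z)=0$ then $\Theta z=0$, and so $\omega(\cdot,z)=0$. The converse is clear.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: crit}]
The first two terms of \eqref{eq: omega} are pulled back along $(C,p)$ from the double $G\times G$ of \cite{AMM}. This is a quasi-Hamiltonian $G\times G$-space with moment map $(C^{-1}pC,p^{-1})$. Since $\he(p^{-1})+D\beta=\he(h^{-1})$, axioms (QH1) and (QH2) hold on $G\times Y_0$. By Lemma \ref{lem: B}, (QH3) holds on the nonvanishing locus of the section $\det B$ of a line bundle. This locus is affine and invariant, so it has the form $G\times Y$ with $Y$ affine.

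It remains to see that $\si(x)\in Y$. Let $z\in\ker\omega\cap\ker d\mu$ at $(1,\si(x))$. Its $Y_0$ component $v$ lies in $V_x$. Put $X_1=-\bar\gamma(z)$ and $X_0=\Ad_x^{-1}X_1$. The vanishing of $d(C^{-1}pC)$ on $z$ gives $a_xv=X_1-X_0$. Thus the image of $z$ in the double is $v_{X_1}$ for the second factor of $G$, and (QH2) for the double gives
\[ 0=2\omega(z,\cdot)=2\beta(v,\cdot)-(X_0+X_1,\cP). \]
Evaluating on vectors tangent to $\si(H)$ shows that $X_0+X_1\in\m$. Also $X_1-X_0\in\m$, so $X_0,X_1\in\m$. Evaluating on $V_x$ gives the second equation of \eqref{eq: lin}. Hence $X_1=0$ and $v=0$.
\end{proof}

At the point $(1,\si(1))$ of any fission space the moment map is trivial. So (QH2) and (QH3) imply that $\omega$ is nondegenerate there and that the tangent space to the free $G$-orbit is isotropic. This proves the lower bound $2\dim G$ in Theorem \ref{thm: main}. Also 2) implies 3), using the map $x\mapsto(1,\si(x))$.

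\begin{proof}[Proof that 3) implies 1)]
Rationality is not used here. Let $\la$ be symmetric. We may assume it is dominant, so that $w\la=-\la$ for the longest element $w\in W$. Note that $w^2=1$. Lift $w$ to $n\in H$. Then $n^2\in T$ is fixed by $w$, so $\epsilon:=\la(n^2)=\pm1$. If $\epsilon=-1$ then $(X,\Ad_nX')$ is a nondegenerate skew form on the weight space $\m_\la$, and $m_\la$ is even. So suppose $\epsilon=1$.

For $t\in T$ the torus $T$ fixes $\si(t)$. Let $E_t$ be the $\la$-weight space of $T_{\si(t)}M$. These spaces form a vector bundle on $T$, and $\det E$ has a nowhere vanishing section since $\mathrm{Pic}(T)=0$. The element $n$ maps $E_{wt}$ onto the $(-\la)$-weight space at $\si(t)$. Thus
\[ F_t:E_t\times E_{wt}\to\IC,\qquad F_t(y,z)=B(y,nz) \]
is a perfect pairing. Its determinant $f(t)$, computed using the chosen section, is an invertible function on $T$. Hence $f(t)=ct^\nu$ for some $\nu\in\La$.

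By the invariance of $B$ and \eqref{eq: asym},
\begin{equation}\label{eq: F}
F_{wt}(z,y)=B(nz,n^2y)=-F_t((1-\sv\Theta)y,z).
\end{equation}
The maps $\sv,\Theta$ are $T$-equivariant, so for any scalar $s$
\begin{equation}\label{eq: det}
\det(1-s\,\sv\Theta\mid E_t)=\det(1-s\,\Theta\sv\mid\g_\la\oplus\h_\la).
\end{equation}
Since $\mu(\si(t))=(t,t^{-1})$, the operator $\Theta\sv$ is $1-t^{-\la}$ on $\g_\la$ and $1-t^\la$ on $\h_\la$. Taking $s=1$ we find $f(wt)=\pm t^{-m_\la\la}f(t)$, that is,
\begin{equation}\label{eq: nu}
\nu-w\nu=m_\la\la.
\end{equation}

Now let $\gamma$ be a cocharacter of $T$ and take $t=(\gamma+w\gamma)(\zeta)$ with $\zeta\in\IC^*$. Then $wt=t$ and $t^\la=1$. By \eqref{eq: F} the skew part of the bilinear form $F_t$ is $F_t((1-\frac12\sv\Theta)\,\cdot\,,\cdot)$, and by \eqref{eq: det} this also has determinant $f(t)$. So $c\,\zeta^{\langle\nu,\gamma+w\gamma\rangle}$ is the square of a Pfaffian, which is a Laurent polynomial in $\zeta$. Therefore $\langle\nu,\gamma+w\gamma\rangle$ is even, and so is
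\[ \langle\nu,\gamma-w\gamma\rangle=\langle m_\la\la,\gamma\rangle. \]
As $\gamma$ was arbitrary, $m_\la\la\in2\La$.
\end{proof}

\begin{rmk}
One cannot always have $\dim V=\dim\m$ in Theorem \ref{thm: main}. Take the diagonal $H=\SL_2$ in $G=\SL_2\times\SL_2$ and let $\la$ be the root. If $\dim V=\dim\m$, the tangent spaces along $\si$ are all identified with $\g\oplus\h\oplus V$. At $t=1$ this module is symplectic with a Lagrangian submodule $\g$, so it is isomorphic to $\h\otimes\IC^4$. By \eqref{eq: nu}, $f(-1)=-f(1)$. The determinant $f_0$ of $B$ on the zero weight space is a $W$-invariant unit on $T$, hence constant. But at $t=\pm1$ the form $B$ is $H$-invariant, so it is the tensor product of $(\ ,\ )$ with a form on $\IC^4$. Thus $f/f_0$ takes the same value at both points, a contradiction.
\end{rmk}

\section{Proof of Theorem \ref{thm: max}}

Let $Q\supset Q_H$ be the root lattices of $G$ and $H$. Then $Q/Q_H$ is the character group of $Z(H)/Z(G)$, so the condition in the theorem is that $Q/Q_H$ has no element of order two. Decompose $\m=\bigoplus\m^\chi$ under $Z(H)$, with $\chi\in Q/Q_H$.

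We use a standard fact about minuscule weights \cite[VIII, \S7]{Bou}. Each coset of $Q_H$ in $\La$ contains a unique dominant weight pairing to $0$ or $1$ with every positive coroot of $H$, and this weight occurs in every nonzero $H$-module whose weights lie in the coset. In particular $\m^0=0$, since zero is not a weight of $\m$.

Suppose first that $Q/Q_H$ has an element of order two. The lattice $Q\cap\IQ Q_H$ is generated by the roots of $G$ which it contains, because a base of these roots extends to a base of all the roots \cite[VI, \S1.7]{Bou}. So some root $\alpha$ has finite even order $2l$ in $Q/Q_H$. Write $0$ as the sum of $2l$ copies of $\alpha$ and some roots of $H$. The summands can be ordered so that every partial sum is a root or zero: if a partial sum is a root, it has negative inner product with one of the remaining summands, and we add that one next.

A partial sum containing exactly $l$ copies of $\alpha$ is then a root whose class $\chi$ has order two. Let $\la$ be the distinguished weight in $\chi$. It occurs in $\m^\chi$, so it is a root of $G$ and $m_\la=1$. It is symmetric, by uniqueness, since $\chi=-\chi$. It is a nonzero element of $\IQ Q_H$, so it pairs to $1$ with some coroot of $H$ and does not lie in $2\La$. Thus $(G,H)$ is not even, and by Appendix A it has no fission space.

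Suppose now that there is no element of order two. Choose one character from each pair $\{\chi,-\chi\}$ occurring in $\m$. Let $\m_+$ be the sum of the chosen $\m^\chi$ and $\m_-$ the sum of the others. Every $Z(H)$-invariant bilinear form on $\m_+$ or on $\m_-$ is zero. In particular $\m$ is split.

For each $\chi$ occurring in $\m$ choose $s\in Z(H)$ with $\chi(s)\ne1$. Its $G$-conjugacy class $\cC$ is affine, and it is a quasi-Hamiltonian $G$-space with moment map the inclusion \cite{AMM}. The constant map $s^{-1}$ is $H$-equivariant, so by \eqref{eq: fusion} the map $u(c)=cs^{-1}$ satisfies $\he(u)=D\omega_\cC$. It identifies $T_s\cC$ with $(1-\Ad_s)\g$, which contains $\m^\chi$.

As $H$ is reductive there is an $H$-equivariant map $(\cC,s)\to(T_s\cC,0)$ whose derivative is the identity. Remove the divisor where it is not \'etale, and let $U^\chi$ be the component through $s$ of the preimage of $\m^\chi$. Let $U_\pm$ be the product of the $U^\chi$ with $\m^\chi\subset\m_\pm$, and let $u_\pm$ be the product of the maps $u$ in some fixed order. Then \eqref{eq: fusion} provides $\varpi_\pm$ with $D\varpi_\pm=\he(u_\pm)$. These two-forms vanish at the base points, being $Z(H)$-invariant.

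Take $Y_0=U_-\times U_+\times H$, with $\si$ given by the base points. Two applications of \eqref{eq: fusion} show that \eqref{eq: beta} satisfies $D\beta=\he(p)-\he(h)$. At $\si(x)$ all terms of $\beta$ but the first vanish, so condition 1) of Proposition \ref{prop: crit} holds. The map $a_x$ identifies $V_x$ with $\m$ in such a way that $\bar\cU_+(v)=v_+$ and $\bar\cU_-(v)=-\Ad_xv_-$. Hence $b_x(v,v')=(v_+-v_-,v')$, and condition 2) holds by Example \ref{eg: pol}. \qed

\section{Proof of Theorem \ref{thm: main}}

It remains to construct a fission space for an even pair.

\subsection{The linear problem}

For an orthogonal $H$-module $E$ let $\Gamma(E)$ be the group of maps $H\to\mathrm O(E)$ which are equivariant for conjugation. It contains the representation $\rho_E$ itself. A \emph{presentation} of $g\in\Gamma(E)$ is an $H$-module $V$ with equivariant maps
\[ a:H\to\Hom(V,E),\qquad b:H\to{\textstyle\bigwedge^2}V^* \]
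such that, for each $x\in H$, forgetting $v$ is a bijection from the solutions of \eqref{eq: lin} onto the graph $\{X_1=g(x)X_0\}$. The manipulations in the next lemma are modelled on those of algebraic $L$-theory \cite{Ran}.

\begin{lem}\label{lem: pres}
1) The presentable elements form a normal subgroup of $\Gamma(E)$ containing $-1$.

2) $g\in\Gamma(E)$ is presentable if and only if $g\oplus1\in\Gamma(E\oplus E')$ is.

3) If $g$ preserves two complementary isotropic submodules then it is presentable.

4) Every square in $\Gamma(E)$ is presentable.
\end{lem}

\begin{proof}
1) The identity is presented by $V=0$, and $-1$ by $(E,1,0)$. If $(V,a,b)$ presents $g$ then $(V,a,-b)$ presents $g^{-1}$ and $(V,ka,b)$ presents $kgk^{-1}$. If $(V_i,a_i,b_i)$ presents $g_i$ then $g_2g_1$ is presented by $V_1\oplus V_2$ with $av=a_1v_1+a_2v_2$ and
\[ b(v,v')=b_1(v_1,v_1')+b_2(v_2,v_2')+(a_2v_2,a_1v_1')-(a_1v_1,a_2v_2'). \]
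Indeed, putting $X_1=X_0+a_1v_1$, the equations for $(X_0,X_2,v)$ are those of the first system for $(X_0,X_1,v_1)$ together with those of the second for $(X_1,X_2,v_2)$.

2) A presentation of $g$ is also one of $g\oplus1$. Conversely let $(V,(a,a'),b)$ present $g\oplus1$. Any solution for $(V,a,b)$ extends to a solution of the larger system with $E'$ components $X_1'=-X_0'=a'v/2$. These must be equal, so they vanish. Thus the solutions for $(V,a,b)$ are exactly the solutions of the larger system with $X_0'=X_1'=0$, and $(V,a,b)$ presents $g$.

3) Write $E=L\oplus L^*$, and let $A$ be the restriction of $g$ to $L$. Take $V=L\oplus L^*$ with
\[ a(z,\zeta)=((A-1)z,\zeta),\qquad b((z,\zeta),(z',\zeta'))=\zeta'((A+1)z)-\zeta((A+1)z'). \]
With $X_i=(y_i,\phi_i)$ the equations are
\[ y_1-y_0=(A-1)z,\qquad y_1+y_0=(A+1)z, \]
\[ \phi_1-\phi_0=\zeta,\qquad(\phi_0+\phi_1)(A-1)=-\zeta(A+1). \]
They are equivalent to $z=y_0$, $\zeta=\phi_1-\phi_0$, $y_1=Ay_0$ and $\phi_1A=\phi_0$.

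4) The isotropic submodules $\{(X,\pm iX)\}$ of $E\oplus E$ are preserved by $g\oplus g$ and by $j(X,X')=(X',-X)$. So both are presentable, and hence so is
\[ (g\oplus g)\cdot(g\oplus1)\,j\,(g\oplus1)^{-1}j^{-1}=g^2\oplus1. \]
Now apply 2).
\end{proof}

\begin{prop}\label{prop: linear}
If $(G,H)$ is even then $-\rho_\m$ has a presentation. Any such presentation satisfies condition 2) of Proposition \ref{prop: crit}.
\end{prop}

\begin{proof}
For a module $E$ let $m^E$ be the function sending a symmetric weight to its multiplicity in $E$ modulo two. Then $m^{L\oplus L^*}=0$ for all $L$. By triangularity the functions $m^U$, for $U$ irreducible and self-dual, are a basis of the finitely supported $W$-invariant $\mathbb F_2$-valued functions on the symmetric weights. So an orthogonal module $E$ with $m^E=0$ is split.

Choose self-dual irreducibles $U_i$ with $\sum m^{U_i}(\la)=m^\m(2\la)$ for all symmetric $\la$. Let $E'=\bigoplus U_i\otimes U_i$. This is orthogonal for the tensor squares of the invariant (symmetric or skew) forms on the $U_i$. We have $m^{U\otimes U}(2\la)=m^U(\la)$, and $m^{U\otimes U}$ vanishes off $2\La$. By evenness $m^\m$ also vanishes off $2\La$. Hence $\m\oplus E'$ is split, and $\rho_\m\oplus\rho_{E'}$ is presentable.

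If $P$ is the flip of $U_i\otimes U_i$ then $x\mapsto(x\otimes1)P$ lies in $\Gamma(U_i\otimes U_i)$, and its square is $x\mapsto x\otimes x$. So $\rho_{E'}$ is a square, and it is presentable. By parts 1) and 2) of the lemma so are $\rho_\m\oplus1$, $\rho_\m$ and $-\rho_\m$.

Finally a solution with $X_1=\Ad_xX_0$ also has $X_1=-\Ad_xX_0$. Thus $X_0=X_1=0$, and then $v=0$.
\end{proof}

\subsection{Equivariant exactness near a fixed point}

From now on the form on $\g$, and so the form on $\h$, is rational.

Let $V$ be an $H$-module. A \emph{germ} on $V$ means an equivariant map, or an invariant form, defined on a smooth affine $H$-variety $N$ which has a fixed point $o$ and an equivariant \'etale map $(N,o)\to(V,0)$. We allow $N$ to be refined. Germs with values in a group are required to send $o$ to $1$. Germs can be composed, and the inverse function theorem holds for them. For example there are germs $\h\to H$ and $\g\to G$ whose derivative is the identity.

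Let $R=\IC[V]^H$, let $R_+$ be its ideal of positive degree elements, and let $R^h$ be its henselisation at $R_+$. By Luna's fundamental lemma \cite{Luna} every $N$ is refined by the pullback of an \'etale neighbourhood of the origin in $\mathrm{Spec}\,R$. So the germs with values in a module $E$ are the elements of $(\IC[V]\otimes E)^H\otimes_RR^h$.

Write $c(u)$ for the class of $\he(u)$ modulo germs $D\varpi$. On $\GL(U)$, for an $H$-module $U$, we use the trace form. By \eqref{eq: fusion} $c$ takes products to sums, and it clearly does the same for direct sums. The set
\[ \cK=\{c(k)\mid k\text{ a germ }V\to H\} \]
is a $\IQ$-vector space, since the power maps of $H$ are \'etale at $1$. Call a germ $u$ \emph{good} if $c(u)\in\cK$. Products, inverses, direct sums and pullbacks of good germs are good.

\begin{prop}\label{prop: good}
Every germ $V\to\GL(U)$ is good, and so is every germ $V\to G$.
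\end{prop}

We will need Van den Bergh's spaces (\cite{VdB}, see \cite[\S2]{gbs}). The set of pairs $(y,z)\in\Hom(U',U)\oplus\Hom(U,U')$ with $1+yz$ invertible is a quasi-Hamiltonian $\GL(U)\times\GL(U')$-space. Its moment map is $((1+yz)^{-1},1+zy)$, and its two-form equals $\tr\,dy\wedge dz$ at the origin.

\begin{proof}
The second assertion follows from the first, because a rational form on $\g$ is a rational combination of trace forms (use the adjoint representations of the simple factors, and the characters of $G$).

We begin with four sources of good germs. The last three imitate familiar properties of the Chern character on $K_1$.

(a) \emph{If $k$ is a germ with values in $H$ then $\rho_U(k)$ is good.} Write $\tr_U(XX')=(\phi X,X')$ on $\h$. Then $\phi$ is a rational scalar on each simple ideal and a rational endomorphism of the centre. Lift $k$ to a finite cover $Z\times\prod H_i$ of $H$, with $Z$ a torus and the $H_i$ simple. For some integer $l>0$, the map $l\phi$ is the derivative of the product of an endomorphism of $Z$ and power maps of the $H_i$. Applying this product to $k$ gives $k'$ with $c(k')=l\,c(\rho_U(k))$.

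(b) \emph{If $y,z$ are germs in $\End U$, one of which vanishes at $o$, then $c(1+yz)=c(1+zy)$.} Pull back Van den Bergh's two-form.

(c) \emph{$c(g\otimes1_{U'})-(\dim U')\,c(g)\in\cK$.} This difference is represented by $(0,\ \tr_{U'}(X)\,d\log\det g)$. There are an integer $l>0$ and a central cocharacter $\gamma$ of $H$ with $l\tr_{U'}=(\gamma,\cdot)$. Then $l$ times the difference is $c(\gamma(\det g))$.

(d) \emph{$c(\Sym^2g)-c(\bigwedge^2g)=4c(g)$.} The same identity holds between the corresponding invariant forms on $\mathfrak{gl}(U)$.

Let $\cE(U)=(\IC[V]\otimes\End U)^H$. This is a graded algebra and a finite $R$-module. Let $J(U)$ be its part of positive degree. Call a homogeneous $\xi\in J(U)$ \emph{integrable} if there are an equivariant homogeneous map $e:V\to E$ of the same degree, to some module $E$, and a germ $\Phi:E\to\GL(U)$ such that
\[ \xi=d\Phi_o\circ e,\qquad\Phi(re)\text{ is good for all }r\in R^h. \]
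Integrability is preserved by sums in a given degree (multiply the germs $\Phi$), by multiplication by homogeneous elements of $R$, and by passing to $\xi\oplus0$.

By (b), commutators $yz-zy$ of homogeneous elements of positive total degree are integrable: take $e=(yz,zy)$ and $\Phi(A,A')=(1+A)(1+A')^{-1}$. By (c), if $\pi,\pi_0\in\End_H(U')$ are idempotents and the image of $\pi_0$ is a trivial line, then for any homogeneous $\xi\in J(U)$
\begin{equation}\label{eq: idem}
\xi\otimes\pi-(\rk\pi)\,\xi\otimes\pi_0\quad\text{is integrable.}
\end{equation}
Here one takes $e=\xi$ and $\Phi(A)=(1+A\otimes\pi)(1+A\otimes\pi_0)^{-\rk\pi}$.

\medskip\noindent
\emph{Step 1: for each homogeneous $\xi\in J(U)$ there is a module $U'$ such that $\xi\oplus0\in J(U\oplus U')$ is integrable.}

For any module $U$ define $\tau:\End U\to\IC[H]$ by $\tau(A)(x)=\tr_U(xA)$. Let $S\subset\IC[H]$ be the sum of the images of $\tau\circ d\Phi_o$, over all good germs $\Phi$ from any module to any $\GL(U)$. By (c), (d) and (a) respectively, $S$ contains the functions
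\[ (\tr_{U'}(x)-\dim U')f(x),\qquad f(x^2)-2f(x),\qquad\tr_U(xX) \]
for all $f\in\IC[H]$, all $X\in\h$ and all $U,U'$.

The first family spans the ideal of the fibre through $1$ of $H\to\mathrm{Spec}\,\IC[H]^H$. By Luna's lemma this fibre is isomorphic to the zero fibre of $\h\to\mathrm{Spec}\,\IC[\h]^H$, which is reduced by Kostant \cite{Kos}. So it is the unipotent variety, which we identify with the nilpotent cone by the exponential map. On functions of degree $j$ on this cone, the operator $f\mapsto f(x^2)-2f(x)$ is the scalar $2^j-2$. So the second family supplies all degrees except $1$. The third family, with $U$ faithful, then supplies degree $1$. Hence $S=\IC[H]$.

By complete reducibility there are therefore a good germ $\Phi:E\to\GL(U')$ and a homogeneous map $e:V\to E$ such that $\xi'=d\Phi_o\circ e$ has $\tau\xi'=\tau\xi$. Clearly $\xi'$ is integrable. For any module $U''$, Schur's lemma and the independence of matrix coefficients show that the kernel of $\tau$ on $\End U''$ is $[\End_HU'',\End U'']$. So $\xi\oplus(-\xi')$ is a sum of commutators in $\cE(U\oplus U')$, and $\xi\oplus0$ is integrable.

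\medskip\noindent
\emph{Step 2: every module is contained in a module $U$ such that all homogeneous elements of $J(U)$ are integrable.}

Let $F$ be the sum of a faithful self-dual module and two trivial lines, and let $\pi_0$ be the projection onto one of these lines. Any given module is contained in $F^{\otimes d}$ for all large $d$. Put $\cE_d=\cE(F^{\otimes d})$. The tensor product makes
\[ \cA=\bigoplus_{d\ge0}\cE_d/[\cE_d,\cE_d] \]
a commutative $R$-algebra, where the brackets denote the linear span of commutators. It is a quotient of $(\IC[V]\otimes\Sym(\End F))^H$, so it is finitely generated. Its part $\cA^0$ of degree zero in $V$ is spanned by classes of idempotents.

We claim that if $U=F^{\otimes d}$ and $\xi\in J(U)$ is homogeneous, then $[\xi]$ is nilpotent modulo $R_+\cA$. This is a version of the fundamental trace identity (cf.\ \cite{Pro}). Let $q_j=[s_j\,\xi^{\otimes j}]$, where $s_j$ permutes the factors of $U^{\otimes j}$ cyclically. Let $e_j$ be the class of $\xi^{\otimes j}$ composed with the projection onto $\bigwedge^jU$. Decomposing permutations into cycles gives
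\[ \sum_{j\ge0}e_jz^j=\exp\sum_{j\ge1}(-1)^{j-1}q_jz^j/j. \]
Now $e_j=0$ for $j>\dim U$. Moving the factors $\xi$ around the cycle shows that $q_j=[s_j(\xi^j\otimes1\otimes\cdots\otimes1)]$. This lies in $R_+\cA$ for large $j$, because $\cE(U)$ is a finite graded $R$-module. Modulo any prime containing $R_+$, a polynomial in $z$ thus equals the exponential of a polynomial, so both are constant. Hence $[\xi]=q_1$ lies in every such prime, which proves the claim.

It follows that $\cA/R_+\cA$ is a finite $\cA^0$-module. By induction on the degree in $V$, $\cA$ is then a finite $R\cA^0$-module. So there are finitely many homogeneous $\xi_i\in J(F^{\otimes d_i})$, among them generators of $R_+=J(F^{\otimes0})$, with the following property. For every $d$, each homogeneous element of $J(F^{\otimes d})$ is a sum of commutators and of terms $r\,\xi_i\otimes\pi$, all of the same degree, with $r\in R$ and $\pi$ an invariant idempotent of $F^{\otimes(d-d_i)}$.

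For large $d$ all the elements $\xi_i\otimes\pi_0^{\otimes(d-d_i)}$ are integrable, by Step 1. By \eqref{eq: idem} so are all the $\xi_i\otimes\pi$. Thus we may take $U=F^{\otimes d}$.

\medskip\noindent
\emph{Step 3: for $U$ as in Step 2, every germ $g:V\to\GL(U)$ is good.}

Write $J=J(U)$, so that $g-1\in J\otimes_RR^h$. The lowest Taylor term of $g-1$ is integrable. If $(\Phi,e)$ is the corresponding pair then $g\,\Phi(e)^{-1}-1$ vanishes to higher order. Since $J/R_+J$ is finite dimensional, after finitely many such steps we may assume that
\[ g=1+\sum r_i\zeta_i,\qquad r_i\in R_+R^h, \]
where $\zeta_1,\dots,\zeta_l$ are homogeneous generators of the $R$-module $J$.

Choose a pair $(\Phi_i,e_i)$ for each $\zeta_i$. Consider the germ $\Psi(v,t)=\prod\Phi_i(t_ie_i(v))$ on $V\oplus\IC^l$, with $H$ acting trivially on $\IC^l$. It equals $1$ when $v=0$, and it equals $1+\sum t_i\zeta_i$ to first order in $t$. So
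\[ \Psi=1+\sum\psi_i\zeta_i,\qquad\psi_i\equiv t_i\bmod(t_1,\dots,t_l)^2, \]
with $\psi_i$ in the henselisation of $R[t_1,\dots,t_l]$ at the origin. By Hensel's lemma the equations $\psi_i(t)=r_i$ have a solution with $t_i\in R_+R^h$. Then $g=\prod\Phi_i(t_ie_i)$ is good.

Since $c(g\oplus1)=c(g)$, this proves the proposition for all $U$.
\end{proof}

\subsection{Integration of the linear data}

Let $(G,H)$ be even. Take $(V,a,b)$ from Proposition \ref{prop: linear}, or from Example \ref{eg: pol} if $\m$ is split. We construct two germs, the first to account for $a$ and the second for $b$.

Choose a germ $u_0:\m\to G$ whose derivative is the inclusion. By Proposition \ref{prop: good} there is a germ $k:\m\to H$ with $c(k)=c(u_0)$. So $u_1=u_0k^{-1}$ satisfies $\he(u_1)=D\varpi_1$ on some \'etale neighbourhood $N_1\to\m$. All the $v_X$ vanish at $o$, so this equation forces $du_1$ to take values in $\m$ there. Hence $dk_o=0$, and the derivative of $u_1$ at $o$ is again the inclusion.

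Next apply Proposition \ref{prop: good} to the germ $A\mapsto1+A$ on $\End V$. We get a germ $k'$ with values in $H$ such that $\he(k')=\he(1+A)+D\varpi'$. Pull this back along the map $(v,\phi)\mapsto v\otimes\phi$ from $V\oplus V^*$, whose derivative vanishes at the origin. Since $H$ acts trivially on $\IC$ we have $\he(1+\phi(v))=0$. So Van den Bergh's two-form for $(V,\IC)$ is a primitive of $-\he(1+v\otimes\phi)$. We obtain $N_2\to V\oplus V^*$ and $u_2:N_2\to H\subset G$ with $\he(u_2)=D\varpi_2$. At $o$ we have $du_2=0$, and $\varpi_2$ is the standard symplectic form up to sign.

For an equivariant map $\ell:H\to\bigwedge^2V^*\subset\Hom(V,V^*)$, let $Y_0$ be the pullback of $N_1\times N_2$ along
\[ H\times V\to\m\times(V\oplus V^*),\qquad(x,v)\mapsto(a_xv,\ v,\ \ell_xv). \]
This is a smooth affine $H$-variety, \'etale over $H\times V$. Let $h$ be its projection to $H$, let $\si(x)=(x,0,o,o)$, and put
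\[ p=hu_1u_2,\qquad\beta=\varpi_1+\varpi_2-\tfrac12(u_1^*\theta,u_2^*\bar\theta)-\tfrac12(h^*\theta,(u_1u_2)^*\bar\theta). \]
By \eqref{eq: fusion}, $D\beta=\he(p)-\he(h)$.

At $\si(x)$ we have $V_x=V$, and $p^*\theta$ restricts to $a_x$ on $V$. The last two terms of $\beta$ vanish there, because $du_2=0$ and $\h\perp\m$. The first two terms kill the tangent space of $\si(H)$, since $\si(H)$ maps to a point of $N_1\times N_2$. On $V$ they add up to $a_x^*(\varpi_1)_o$ plus a fixed nonzero multiple of $\ell_x$. So we can choose $\ell$ to make $2\beta$ restrict to $b_x$ for every $x$. Both conditions of Proposition \ref{prop: crit} then hold, and it gives the required fission space. \qed

\end{document}
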